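# Optimal prioritization with limited resources: one index for every supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a scarce treatment is allocated at a single time, ranking patients by their conditional treatment effect is optimal for every supply. On a waiting list this ranking fails, because a patient who is passed over may be treated later. Here we show that another causal parameter takes its place: an index whose expected future maximum reproduces the conditional treatment effect. Matching patients to organs by this index achieves, per interval, a benefit between the finite-sample and population values of one static assignment problem. No regime exceeds the population value in the long run. This holds for arbitrary health trajectories, compatibility restrictions and list sizes. The index is essentially unique, and our structural assumption on organ effects is essentially necessary. We then give an inverse probability weighted estimator that needs no model for health trajectories and allows data from one list of competing patients. With $N$ patients, $K$ intervals and a model of $2^d$ scores, its regret over all supplies is of order $\min\{(Kd/N)^{1/3},K(d/N)^{1/2}\}$ up to one logarithm. No estimator improves on this order.

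## 1. Introduction

The best use of a scarce treatment at a single decision time is well understood. Patients are ranked by their conditional average treatment effect and treated from the top until the supply runs out [1, 2]. The ranking is a causal parameter of one patient, so it can be estimated in one study and used under any supply or caseload.

Many scarce treatments are instead allocated from waiting lists. A candidate for a liver transplant who is passed over this month may be transplanted next month, may recover, or may die. Sarvet et al. [3] defined longitudinal estimands that respect resource limits while keeping the observed prioritization, and they left alternative prioritization rules as an open direction. The later theory of optimal regimes for finite clusters [4] is developed for one decision time.

Existing longitudinal proposals give partial answers. Ranking by survival benefit [5] ignores the option of waiting. Methods that account for this option solve a population-level program [6, 7] or train a score on allocations computed in hindsight [8], so their scores are tied to a particular supply. Whittle's index [9] does not depend on supply. Verloop [10] proved it asymptotically optimal in open populations with one resource and finitely many Markov states. That result assumes a global attractor, a condition that can fail for restless bandits [11].

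We describe a longitudinal counterpart of the single-time solution. Theorem 1 reduces the waiting list to a static assignment problem, through inequalities that hold for every list size. It needs no Markov or stability condition, and it allows organs to differ in quality and compatibility. Theorem 2 shows that the score is essentially unique and that our assumption on organ effects cannot be dropped. Theorem 3 determines, up to a logarithm, how much data is needed to learn the score for all supplies at once.

The index itself comes from optimal stopping. Its defining equation is a discrete version of the representations in [12, 13], and its positive part is Whittle's index for a treatment given once. Replacing rewards by running extremes of an index is also a known device for bandits that stand still when not selected [14, 15]. Our contributions are the reduction for patients who keep changing while they wait, its converse, and the estimation theory. All proofs are in the appendices.

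## 2. Data Structure

A patient may be treated at most once, in one of the intervals $k=1,\dots,K$ after listing. Let $L_k$ be the covariates in interval $k$ in the absence of earlier treatment, with values in a standard Borel space, and let $\overline L_k=(L_1,\dots,L_k)$. The vector $L_1$ includes fixed attributes $V$, such as blood type and location. Each $L_k$ includes an eligibility indicator $R_k$, which is nonincreasing in $k$. We set $R_{K+1}=0$.

Let $Y^\infty$ be the potential outcome without treatment, and $Y^k$ the potential outcome if a reference organ of the best kind is given in interval $k$. Both lie in $[0,1]$, larger values are better, and $Y^k=Y^\infty$ when $R_k=0$. The conditional treatment effect is
$$\Delta_k=\mathbb E[Y^k-Y^\infty\mid\overline L_k].$$
For any other organ $o$, we assume that an eligible patient has
$$\mathbb E[Y^{k,o}-Y^\infty\mid \overline L_k]=\Delta_k-a(V,o). \tag{1}$$
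The measurable penalty $a$ takes values in $[0,\infty]$, and $a=\infty$ means that the match is forbidden. In words, the effect of transplantation may depend on the whole history, but contrasts between organs depend only on fixed attributes. With one organ type, (1) is no restriction.

In each calendar interval $t=1,\dots,T$, an independent $\mathrm{Poisson}(n)$ number of patients is listed. Their potential data are independent and identically distributed. In each interval $t=1,\dots,T+K-1$, a finite batch $O_t$ of organs arrives and can be used only in that interval. Batches are independent and identically distributed, and independent of the patients. We call $n$, the law of $O_1$ and the penalty $a$ together a *market*.

A *regime* $g$ matches, in each interval, some of the organs to distinct eligible, untreated patients. It may use everyone's covariates up to that interval, an independent randomizer, and all cohort sizes and batches, including future ones. Unlike in [3], the resource constraint holds with probability 1 and in calendar time. The value of a regime is its total effect,
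$$U_T(g)=\mathbb E\sum_i\big(Y_i^g-Y_i^\infty\big).$$

## 3. Index-priority interventions

For $s\in[-1,1]^K$, write $s_k^-=\max(-s_k,0)$ and
$$M_k(s)=\max(0,s_1,\dots,s_k),\qquad F_k(s)=\max(0,s_k,\dots,s_K),\qquad \gamma_k(s)=F_k(s)-s_k^-,$$
with $M_0=F_{K+1}=0$. A *score* is a sequence $S=(S_1,\dots,S_K)$ in $[-1,1]^K$ such that $S_k$ is a function of $\overline L_k$ and is zero when $R_k=0$. An *index* is a score $\nu$ satisfying
$$\Delta_k=\mathbb E[\gamma_k(\nu)\mid\overline L_k],\qquad k=1,\dots,K. \tag{2}$$
Nothing about the market enters this equation. For uniqueness statements only, we use the condition that waiting always carries some chance of leaving the list:
$$P(R_{k+1}=0\mid\overline L_k)>0\quad\text{with probability 1, for all }k. \tag{3}$$

**Lemma 1.** *An index exists. Under (3) it is unique, and on $\{\nu_k>0\}$,*
$$\nu_k=\min_{\tau>k}\frac{\mathbb E[Y^k-Y^\tau\mid\overline L_k]}{P(\tau=\infty\mid\overline L_k)}, \tag{4}$$
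*where $\tau$ ranges over stopping times that treat only eligible patients.*

In words, the index is the loss from making the patient wait, per organ that waiting saves, under the waiting plan that makes this ratio smallest.

For a score $S$, the regime $g[S]$ chooses a maximum-weight matching in each interval. An untreated patient in their $k$th interval and an organ $o$ have weight $S_k-a(V,o)$, and only pairs of positive weight are used. Ties may be broken by any measurable rule. With one organ type, $g[S]$ is an ordinary priority list.

We compare $g[\nu]$ with a static problem. Let $M=M_K(\nu)$ be the peak of the index along a patient's untreated trajectory. Take a $\mathrm{Poisson}(rn)$ number of independent copies of $(V,M)$ and $r$ independent batches. Let $u(r)$ be the expected weight of a maximum-weight matching between them, with weights $M-a(V,o)$. Since $u$ is superadditive and $u(r)\le rn$, the limit
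$$u_\infty=\lim_{r\to\infty}u(r)/r=\sup_r u(r)/r$$
exists.

**Theorem 1.** *For every law of the patient data, every index $\nu$, every market and every $T\geq1$,*
$$T\,u(1)\;\le\;U_T(g[\nu])\;\le\;\sup_g U_T(g)\;\le\;u(T+K-1)\;\le\;(T+K-1)\,u_\infty. \tag{5}$$

Thus the waiting list behaves like a single-time problem in which each patient's treatment effect is $M$. The regime $g[\nu]$ does not know $M$, which depends on the future. Nevertheless it earns at least $u(1)$ per cohort, and no regime earns more than $u_\infty$ in the long run. The next result bounds the gap.

**Corollary 1.**

*(a) Enlarge any market with $u_\infty>0$ by a factor $r$, listing $rn$ patients on average and receiving $r$ batches per interval. Then $g[\nu]$ attains at least the fraction $u(r)/(ru_\infty)$ of the optimal long-run value, and this fraction tends to 1.*

*(b) If the batch is fixed and contains at least $m$ organs of each of its types, then*
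$$u(1)\ge\Big(1-\frac{e^{-m}m^m}{m!}\Big)u_\infty\ge\Big(1-\frac1{\sqrt{2\pi m}}\Big)u_\infty .$$

*(c) If the batch consists of $m$ reference organs, $M\le b$, and $M$ has a density of at least $f>0$ on $(0,b)$, then $u_\infty-u(1)\le m/(2nf)$.*

When $m\le n$, part (c) bounds the loss of the entire list by $1/(2f)$ per interval, whatever its size. The constant in (b) is the familiar Poisson rounding factor [16]. Appendix C extends the result to budgets and other convex constraints. If (1) holds only up to an error $\varepsilon$, the value of each regime changes by at most $\varepsilon$ per treated patient.

To compare other scores with the index, define the regret per listed patient,
$$\operatorname{Reg}(S)=\sup_{\text{markets},\,T}\frac{T\,u(1)-U_T(g[S])}{nT}. \tag{6}$$
Theorem 1 gives $\operatorname{Reg}(\nu)\le0$. In every market, the long-run shortfall of $g[S]$ from the best regime is at most $\operatorname{Reg}(S)+\{u_\infty-u(1)\}/n$ per patient.

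**Theorem 2.**

*(a) Under (3), if $\operatorname{Reg}(S)\le0$, then $M_k(S)=M_k(\nu)$ for all $k$ with probability 1.*

*(b) Drop assumption (1), and let the covariates take finitely many values. Let two organ types have arbitrary conditional effects $\Delta_k(1),\Delta_k(2)$ and their own scores $S(1),S(2)$. Suppose that, for all costs $p\in[0,\infty)^2$, the following rule maximizes a patient's expected effect net of cost: treat at the first $k$ with $\max_o\{S_k(o)-p_o\}>0$, using a maximizing type.*

*Write $M_k^o=M_k(S(o))$. On every history of positive probability where $M^1_{k-1},M^2_{k-1}>0$ and either maximum increases at $k$,*
$$\Delta_k(1)-\Delta_k(2)=M^1_k-M^2_k=M^1_{k-1}-M^2_{k-1}.$$

The hypothesis of (b) asks for optimality only under unlimited supply with fixed costs, and the rule can treat only when one of the maxima increases. So once both types have become acceptable to a patient, their contrast must be the same at every later time when treatment could occur. In this sense (1) is necessary for any score to serve all markets.

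## 4. Identification

We observe $N$ patients with fixed listing dates and independent, identically distributed potential data. The study uses reference organs. Let $A_i\in\{1,\dots,K,\infty\}$ be the interval in which patient $i$ is treated. Assignments may be dependent, as they are when patients compete for organs [4]. We omit $i$ when possible.

### 4.1 Exchangeability

Given the observed history of the list and everyone's potential data, the joint law of the current assignments depends only on that history. Let $\pi_k$ be the resulting probability of treating a patient in their $k$th interval, with $\pi_k=0$ when $R_k=0$. Define
$$\omega_k=\prod_{j\le k}(1-\pi_j),\qquad e_k=\pi_k\omega_{k-1},\qquad e_\infty=\omega_K .$$

### 4.2 Consistency

We observe $A$, the covariates $\overline L_{\min(A,K)}$ and the outcome $Y=Y^A$.

### 4.3 Positivity

For some $\eta\in(0,1/2]$,
$$e_k\ge\eta/K\quad\text{and}\quad\omega_k\ge\eta\qquad\text{on }\{A\ge k,\ R_k=1\}. \tag{7}$$
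The factor $1/K$ is unavoidable, because there are $K$ possible treatment times.

### 4.4 Identification formulae

Let $w_k$ be bounded functions of $\overline L_k$ that vanish when $R_k=0$. The quantity
$$G(w,S)=\sum_{k=1}^K w_k\left[\frac{I(A=k)}{e_k}\,Y-\frac{I(A=\infty)}{e_\infty}\{Y+\gamma_k(S)\}\right] \tag{8}$$
is a function of the observed data. We show in Appendix E that
$$\mathbb E\,G(w,S)=\mathbb E\sum_{k=1}^K w_k\{\gamma_k(\nu)-\gamma_k(S)\}. \tag{9}$$
Hence $S$ is an index exactly when $\mathbb E\,G(w,S)=0$ for all such $w$.

## 5. Inverse Probability Weighted Estimation of the Index

### 5.1 A model for the index

Let $\mathcal S$ be a set of at most $2^d$ scores, where $d\ge1$ is an integer. Assume that some $S^\circ\in\mathcal S$ satisfies $\max_k|S^\circ_k-\nu_k|\le\varepsilon$ for an index $\nu$, where $0\le\varepsilon\le1$. A Lipschitz model with $q$ bounded parameters is covered by a grid with $\varepsilon=1/N$ and $d$ of order $q\log N$. We impose no model on the covariate process, the outcomes or $\Delta_k$.

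In (8), the probabilities may be replaced by any estimates with $|e_A/\hat e_A-1|\le\varepsilon$. We also assume that the assignment indicators within an interval are conditionally negatively associated. This covers independent assignments and lotteries without replacement [17].

Let $N\ge Kd$, and define
$$\varrho=\min\Big\{\Big(\frac{Kd}{N}\Big)^{1/3},\ K\Big(\frac dN\Big)^{1/2}\Big\}. \tag{10}$$

### 5.2 Inverse probability weighted estimation

Equation (2) resembles a structural nested model [18], but it is nonlinear in the whole future of the score. Backward regression would require control of how fitted errors propagate. Maximizing an estimated value, as in learning when-to-treat policies [19], would target one market only. Instead we construct weights that separate two scores along every trajectory. We then select a score by pairwise tests, following a general principle described in [20].

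The algorithm uses $\delta=\varrho$ and the tolerances $h\in\{\delta,2\delta,4\delta,\dots\}\cap(0,1]$.

1. For $s\in[-1,1]^K$, let
$$\mathcal T(s)=\{k:\lfloor M_k(s)/\delta\rfloor>\lfloor M_{k-1}(s)/\delta\rfloor\},$$
and define the thinned sequence $s^\delta_k=s_kI\{k\in\mathcal T(s)\}$.

2. For two sequences $s,s'$, let
$$\Lambda(k,j)=\max(0,s_k,\dots,s_j)-\max(0,s'_k,\dots,s'_j).$$
Build a vector $b^h(s,s')$, initially zero, by running the two procedures below. Opening a mark at $k$ adds $1$ to coordinate $k$, and closing it at $j$ adds $-1$ to coordinate $j$.

   - (i) Scan $j=1,\dots,K$, holding at most one mark. First close the held mark $k$ if $\Lambda(k,j)\le h$. Then open a mark at $j$ if none is held, $j\in\mathcal T(s)$ and $\Lambda(j,j)>h$.
   - (ii) Open one mark at the first $k\in\mathcal T(s)$ with $s'_k<-h$, if there is one. Close it at the first $j>k$ with $\Lambda(k,j)\le0$, if there is one.

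3. Set $w(s,s')=\sum_h\{b^h(s',s)-b^h(s,s')\}$. For $S,S'\in\mathcal S$, compute
$$\hat Q(S,S')=\frac1N\sum_{i=1}^NG_i\{w(S,S'),S\}.$$

4. Let $\hat S$ minimize $\max_{S'\in\mathcal S}\hat Q(S,S')$ over $S\in\mathcal S$, and report the score $\hat S^\delta$.

**Theorem 3.**

*(a) Under the conditions of Sections 4 and 5.1, there is a constant $C_\eta$ depending only on $\eta$ such that*
$$\mathbb E\operatorname{Reg}(\hat S^\delta)\le C_\eta\,(\varrho+K\varepsilon)\log(2/\varrho).$$

*(b) For all $K\ge2$, $d\ge1$ and $N\ge Kd$, there are a finite covariate space, a set $\mathcal S$ of $2^d$ scores, and a known independent design satisfying (7), with the following property. Every estimated score $\tilde S$, whether or not it belongs to $\mathcal S$, has*
$$\mathbb E\operatorname{Reg}(\tilde S)\ge\varrho/400$$
*under some law that has an index in $\mathcal S$.*

In words, with a correct model and known probabilities, one study can produce a score that is nearly optimal in all large markets when $N\gg Kd$. In the worst case that many patients are needed. The rate is a cube root until $N$ reaches $K^4d$, and a square root thereafter.

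## 6. Examples

These examples are analytical and involve no new data.

### 6.1 Increased-risk organs

Suppose that each interval brings $m_1$ standard organs and $m_2$ increased-risk organs, the latter with a constant penalty $a_0\in[0,1]$. Let $\mu(c)=nP(M>c)$. An optimal static matching gives standard organs to the $m_1$ largest peaks, and increased-risk organs to those among the next $m_2$ that exceed $a_0$. Therefore
$$u_\infty=\int_0^{a_0}\min\{\mu(c),m_1\}\,dc+\int_{a_0}^1\min\{\mu(c),m_1+m_2\}\,dc .$$
Sarvet et al. [3] asked about abolishing or expanding increased-risk organs under the observed prioritization. On a large list under optimal prioritization, all such questions are answered by $a_0$ and the single curve $\mu$.

### 6.2 Ranking by treatment effect

Take $K=2$, $m$ reference organs per interval, $n=2m$, and two equally common kinds of patient. Treatment guarantees survival.

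The first kind would die without treatment with probability $\alpha$. Whether this will happen becomes known in interval 2, in time to treat. The second kind is eligible only in interval 1, and would die with probability $\alpha(1-\alpha)$.

Ranking by $\Delta_k$ treats the second kind only when fewer than $m$ patients of the first kind arrive. It therefore saves at most $\alpha(m+\sqrt m)$ lives per cohort. The first kind has $\nu_1=0$, so the index waits until their need is known, and $u_\infty=\alpha m\{1+(1-\alpha)^2\}$. For large $m$ and small $\alpha$, the index saves nearly twice as many lives with the same organs.

## 7. Conclusion

We have shown that optimal prioritization on a waiting list is governed by one causal parameter of the individual patient. The index can replace the conditional treatment effect in an ordinary matching algorithm, with guarantees for every supply and list size. It can be learned at a nearly minimax rate without modelling disease progression.

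The results assume stationary arrivals and organs that can be matched in batches, and the guarantee is weak when compatible organs are rare within an interval. When the contrast between organs changes with a patient's health, Theorem 2(b) shows that optimal scores must in general depend on the market. Estimation requires positivity, which a strictly deterministic list violates. We have not addressed fast computation over large models, or whether the logarithm in Theorem 3 can be removed.

## Appendix A: Construction of the index

*Proof of Lemma 1.* Suppose that $\nu_{k+1},\dots,\nu_K$ have been constructed, and write $F_j=F_j(\nu)$. Equation (2) at $k$ reads $f(\nu_k)=\Delta_k$, where
$$f(c)=\mathbb E[\max(c,F_{k+1})\mid\overline L_k]-c^- .$$
This function is continuous and nondecreasing, and $f(1)=1\ge\Delta_k$.

Let $\sigma$ be the first $j>k$ with $\nu_j>0$, or $\infty$ if there is none. Then $F_{k+1}=\gamma_\sigma(\nu)I(\sigma\le K)$. By (2) at later times,
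$$f(-1)=\mathbb E[Y^\sigma-Y^\infty\mid\overline L_k]-1\le\Delta_k .$$
So a solution exists in $[-1,1]$. We take the smallest, which is measurable. When $R_k=0$ we have $f(c)=c$ and $\Delta_k=0$, so $\nu_k=0$. Under (3), $F_{k+1}=0$ with positive conditional probability, so $f$ is strictly increasing and the solution is unique.

On $\{\nu_k>0\}$, any stopping time $\tau>k$ satisfies
$$\mathbb E[Y^k-Y^\tau\mid\overline L_k]=\mathbb E[F_k-\gamma_\tau(\nu)I(\tau\le K)\mid\overline L_k]\ge\nu_kP(\tau=\infty\mid\overline L_k),$$
because $F_k\ge\gamma_\tau(\nu)$ and $F_k\ge\nu_k$. Equality holds when $\tau$ is the first $j>k$ with $\nu_j>\nu_k$. By (3), the probability is positive for rules that treat only eligible patients. This proves (4). ∎

## Appendix B: Reduction to the static problem

We write $\sum_{\rm tr}$ for a sum over treated patients, $\tau$ for the interval since listing in which a patient is treated, and $a$ for the penalty of their match.

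### B.1 The upper bound

Patients are independent. Hence, given all information available to a regime, a patient's potential data have their conditional law given that patient's own covariate history. By (1) and (2),
$$U_T(g)=\mathbb E\sum_{\rm tr}\{\gamma_\tau(\nu)-a\}. \tag{11}$$
Since $\gamma_\tau(\nu)\le M$, the sum is at most the weight of a maximum-weight static matching between all patients and all organs. Its expectation is at most $u(T+K-1)$.

### B.2 A bound along every realization

The lower bound follows from a statement about arbitrary scores. Let $u_S(1)$ be defined like $u(1)$, with $M_K(S)$ in place of $M$.

**Lemma 2.** *Under $g[S]$,*
$$\mathbb E\sum_{\rm tr}\{F_\tau(S)-a\}\ge T\,u_S(1). \tag{12}$$

Under $g[\nu]$, treated patients have $\nu_\tau>0$, so $\gamma_\tau(\nu)=F_\tau(\nu)$. Thus (11) and (12) complete the proof of Theorem 1. The rest of this appendix proves Lemma 2.

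Fix a batch $O$. For prices $p\in[0,\infty)^O$, let $c_p(v)=\min_{o\in O}\{p_o+a(v,o)\}$, with $\min\emptyset=\infty$. Linear programming duality for the assignment problem states that patients with attributes $v_i$ and scores $s_i$ have maximum matching weight
$$\min_{p\ge0}\Big\{\sum_op_o+\sum_i(s_i-c_p(v_i))^+\Big\}. \tag{13}$$

Split each patient's untreated trajectory into $K$ *steps* $\xi_k=(V,M_{k-1}(S),M_k(S))$. For a step $\xi=(v,x,y)$, put
$$\phi_\xi(p)=(y-c_p(v))^+-(x-c_p(v))^+\in[0,y-x].$$
For a finite labelled collection $\mathcal A$ of steps, define
$$\Psi(\mathcal A,O)=\inf_{p\ge0}\Big\{\sum_op_o+\sum_{\xi\in\mathcal A}\phi_\xi(p)\Big\}.$$
The steps of one patient telescope:
$$\sum_k\phi_{\xi_k}(p)=(M_K(S)-c_p(V))^+. \tag{14}$$

Let $\mathcal A_t$ contain step $k$ of each patient listed at $t-k+1$, for every $k$, whether or not that patient has already been treated. For a patient who is still untreated, $\phi_{\xi_k}(p)\le(S_k-c_p(V))^+$, because either the step has length zero or $M_k(S)=S_k$. For a patient treated earlier, $\phi_{\xi_k}(p)\le M_k(S)-M_{k-1}(S)$.

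Evaluate these bounds at prices that attain (13) for the actual list in interval $t$. It follows that $\Psi(\mathcal A_t,O_t)$ is at most the weight matched in that interval plus the lengths of the current steps of previously treated patients. Summing over $t$ gives
$$\sum_t\Psi(\mathcal A_t,O_t)\le\sum_{\rm tr}\{S_\tau-a+M_K(S)-M_\tau(S)\}\le\sum_{\rm tr}\{F_\tau(S)-a\}. \tag{15}$$
The last inequality uses $M_K-M_\tau=(F_\tau-M_\tau)^+\le F_\tau-S_\tau$. The left side of (15) does not depend on any allocation decision.

### B.3 Submodularity

We show that $\Psi(\cdot,O)$ is submodular, by the lattice argument of [21]. For coordinatewise minima and maxima of prices,
$$c_{p\wedge p'}=\min(c_p,c_{p'}),\qquad c_{p\vee p'}\ge\max(c_p,c_{p'}).$$
Since $\phi_\xi$ is a nonincreasing function of $c_p(v)$,
$$\phi_\xi(p\wedge p')=\max\{\phi_\xi(p),\phi_\xi(p')\},\qquad \phi_\xi(p\vee p')\le\min\{\phi_\xi(p),\phi_\xi(p')\}.$$

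Given prices $p$ for $\mathcal A$ and $p'$ for $\mathcal A'$, use $p\vee p'$ for the union and $p\wedge p'$ for the intersection. The total of the prices is unchanged. A step in both collections contributes at most $\phi_\xi(p)+\phi_\xi(p')$. A step in only one contributes no more than before. Hence
$$\Psi(\mathcal A\cup\mathcal A',O)+\Psi(\mathcal A\cap\mathcal A',O)\le\Psi(\mathcal A,O)+\Psi(\mathcal A',O).$$
Since $\Psi(\emptyset,O)=0$, the function is also subadditive over disjoint collections.

### B.4 Comparing one interval with one cohort

Let $\Xi_1,\dots,\Xi_K$ be independent, where $\Xi_k$ consists of a $\mathrm{Poisson}(n)$ number of independent copies of $\xi_k$. For $I\subseteq\{1,\dots,K\}$, put
$$\psi(I)=\mathbb E\,\Psi\Big(\bigcup_{k\in I}\Xi_k,\,O_1\Big).$$
Steps of $\mathcal A_t$ with different $k$ come from different cohorts. Therefore $\mathbb E\Psi(\mathcal A_t,O_t)=\psi(I_t)$, where $I_t=\{k:1\le t-k+1\le T\}$.

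As $t$ runs through any one residue class modulo $T$, the sets $I_t$ partition $\{1,\dots,K\}$. By subadditivity,
$$\sum_t\psi(I_t)\ge T\,\psi(\{1,\dots,K\}). \tag{16}$$

It remains to compare independent steps with whole trajectories. We use an interpolation familiar from the supermodular ordering of compound Poisson laws [22]. For $\theta\in[0,1]$, let $\Pi_\theta$ contain all steps of a $\mathrm{Poisson}((1-\theta)n)$ number of patients. Let it also contain, independently for each $k$, a $\mathrm{Poisson}(\theta n)$ number of copies of $\xi_k$.

If $X\sim\mathrm{Poisson}(\lambda)$ and $f$ has bounded increments, then $\frac{d}{d\lambda}\mathbb Ef(X)=\mathbb E\{f(X+1)-f(X)\}$. Suppress $O_1$, and let $\xi_1,\dots,\xi_K$ be the steps of an independent patient. Then
$$\frac d{d\theta}\mathbb E\Psi(\Pi_\theta)=n\,\mathbb E\Big[\sum_k\{\Psi(\Pi_\theta\cup\{\xi_k\})-\Psi(\Pi_\theta)\}-\{\Psi(\Pi_\theta\cup\{\xi_1,\dots,\xi_K\})-\Psi(\Pi_\theta)\}\Big],$$
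which is nonnegative by submodularity.

At $\theta=1$, $\mathbb E\Psi(\Pi_\theta)$ equals $\psi(\{1,\dots,K\})$. At $\theta=0$ it equals $u_S(1)$, by (13) and (14). Together with (15) and (16), this proves Lemma 2. ∎

## Appendix C: Finite-list bounds and other resource constraints

Write $X_\mu$ for a $\mathrm{Poisson}(\mu)$ variable.

*Proof of Corollary 1.* Part (a) is Theorem 1 for the enlarged market, whose two static values are $u(r)$ and $ru_\infty$.

For (b), let the batch have $m_o$ organs of type $o$, and take optimal matchings in the definition of $u(r)$. The mean measure of patients matched to type $o$ has a density $x_o(V,M)$ with respect to $rn$ times the law of $(V,M)$. These densities satisfy
$$\sum_ox_o\le1,\qquad \mu_o:=n\mathbb Ex_o\le m_o,\qquad \frac{u(r)}r=n\,\mathbb E\sum_ox_o\,(M-a(V,o))^+ .$$
In one cohort, give each patient the label $o$ independently with probability $x_o$. Allocate the type $o$ organs uniformly at random among patients with that label. This retains the fraction $\mathbb E\min(X_{\mu_o},m_o)/\mu_o$ of the $o$th term.

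The numerator is concave in $\mu_o$ and vanishes at zero. The fraction is therefore at least its value at $\mu_o=m_o$, which is $1-e^{-m_o}m_o^{m_o}/m_o!$. This increases with $m_o$. Letting $r\to\infty$ and applying Stirling's inequality proves (b).

For (c), let $\mu(c)=nP(M>c)$. Then $u(r)=\int_0^b\mathbb E\min(X_{r\mu(c)},rm)\,dc$, so
$$u_\infty-u(1)=\int_0^b\varphi(\mu(c))\,dc,\qquad \varphi(\mu)=\mathbb E(m-X_\mu)^+-(m-\mu)^+\ge0 .$$
Since $\int_0^\infty P(X_\mu=j)\,d\mu=1$ for each $j$, we have $\int_0^\infty\varphi=m(m+1)/2-m^2/2=m/2$. A change of variables, using $|\mu'|\ge nf$, proves (c). ∎

Now let $V$ have $n_V$ levels, and let all treatments be reference treatments. Suppose that the vector of numbers treated at each level must lie, in every interval, in a nonempty convex set $\mathcal X\subseteq[0,\infty)^{n_V}$ that is closed under decreasing coordinates. This covers budgets, staff time and group caps. Put
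$$\mu_v(c)=nP(V=v,M>c),\qquad u_{\mathcal X}=\sup_{x\in\mathcal X}\sum_v\int_0^1\min\{\mu_v(c),x_v\}\,dc .$$

**Corollary 2.** *Let $g^*$ treat, in each interval, a feasible set of patients with positive indices and largest total index. Then*
$$T\big(u_{\mathcal X}-\sqrt{n\,n_V}-n_V\big)\le U_T(g^*)\le\sup_gU_T(g)\le(T+K-1)\,u_{\mathcal X}.$$

*Proof.* For any regime, the expected treatment counts divided by $T+K-1$ form a point of $\mathcal X$. The number of treated patients with $V=v$ and $M>c$ is at most both the number listed with those properties and the number treated at level $v$. Taking expectations, integrating over $c$ and using (11) gives the upper bound.

For the lower bound, fix $x\in\mathcal X$ and consider a batch with $\lfloor x_v\rfloor$ organs reserved for each level $v$. Every matching to this batch is feasible. So in every interval $g^*$ attains at least the maximum matching weight for its current list, which is all that the proof of (15) uses. Hence
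$$U_T(g^*)\ge T\sum_v\int_0^1\mathbb E\min(X_{\mu_v(c)},\lfloor x_v\rfloor)\,dc .$$
Finally, $\mathbb E\min(X_\mu,\lfloor x\rfloor)\ge\min(\mu,x)-\sqrt\mu-1$ and $\sum_v\sqrt{\mu_v(c)}\le\sqrt{n\,n_V}$. ∎

## Appendix D: Uniqueness and necessity

Take $T=1$ and $m$ identical organs per interval with penalty $c=c(V)\ge0$, and let $m\to\infty$. In the limit, $g[S]$ treats each patient at $\tau=\min\{k:S_k>c\}$. By (11) and dominated convergence,
$$\operatorname{Reg}(S)\ge\mathbb E\big[(M-c)^+-\{\gamma_\tau(\nu)-c\}I(\tau\le K)\big]. \tag{17}$$
The integrand is nonnegative.

*Proof of Theorem 2(a).* Let $c>0$ be a constant that is not an atom of any $\nu_k$, and let $\sigma=\min\{k:\nu_k>c\}$. If $\operatorname{Reg}(S)\le0$, the integrand in (17) vanishes with probability 1.

Suppose that $\{\min(\tau,\sigma)=k,\ \tau\ne\sigma\}$ has positive probability. This event is determined by $\overline L_k$, so by (3) its intersection with $\{R_{k+1}=0\}$ also has positive probability. On that intersection there are two cases:

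- If $\tau=k$, then $\gamma_\tau(\nu)=\nu_k<c$.
- If $\sigma=k$, then $\tau=\infty$ and $M>c$.

In both cases the integrand is positive, a contradiction. Thus $\{M_k(S)>c\}=\{M_k(\nu)>c\}$ with probability 1, for all $k$ and a countable dense set of $c>0$. ∎

*Proof of Theorem 2(b).* An optimal rule is optimal from every history that it reaches with positive probability. Fix a history as in the statement. Let $s=M^2_{k-1}$, and let $j<k$ be the first time with $M^2_j=s$. Let $W(p)$ be the optimal expected net effect of waiting beyond $j$, given the history up to $j$. This is a continuous function of $p$.

Let $p_1>M_j^1$. If $p_2$ is slightly below $s$, the rule takes type 2 at $j$. If $p_2=s$, it waits at $j$. By optimality and continuity,
$$W(p_1,s)=\Delta_j(2)-s\qquad\text{for all }p_1>M^1_j .$$
At these costs the rule therefore never uses type 1 after this history. Otherwise, lowering $p_1$ slightly would increase $W$.

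Let $z_o=M^o_k-M^o_{k-1}$. If $z_1>z_2$, the rule with costs $(M^1_{k-1}+\epsilon,\,s)$ takes type 1 at $k$ for small $\epsilon>0$, a contradiction. By symmetry $z_1=z_2$, and by hypothesis this common value is positive. This gives the second equality.

With costs $(M^1_{k-1},\,M^2_{k-1}+\epsilon)$ the rule takes type 1 at $k$, so
$$\Delta_k(1)-M^1_{k-1}\ge\Delta_k(2)-M^2_{k-1}-\epsilon .$$
Letting $\epsilon\to0$ and exchanging the types gives the first equality. ∎

## Appendix E: Identification and the upper bound on regret

### E.1 A martingale identity

Let $q_1,\dots,q_K,q_\infty$ be bounded functions of one patient's potential data, with $q_k=0$ when $R_k=0$. Write $q_{>k}=q_\infty+\sum_{k<j\le K}q_j$. The sequence
$$I(A\le k)\frac{q_A}{e_A}+I(A>k)\frac{q_{>k}}{\omega_k},\qquad k=0,\dots,K,$$
starts at $q_{>0}$ and ends at $q_A/e_A$. Taking successive differences gives
$$\frac{q_A}{e_A}-q_{>0}=\sum_{k=1}^K\{I(A=k)-\pi_k\}z_k,\qquad z_k=I(A\ge k,R_k=1)\Big(\frac{q_k}{e_k}-\frac{q_{>k}}{\omega_k}\Big). \tag{18}$$
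By exchangeability, each summand has mean zero given all potential data and the history of the list.

Now choose
$$q_k=w_kY^k,\qquad q_\infty=-\sum_kw_k\{Y^\infty+\gamma_k(S)\}. \tag{19}$$
Then $q_A/e_A=G(w,S)$ and $q_{>0}=\sum_kw_k\{Y^k-Y^\infty-\gamma_k(S)\}$. Taking expectations and using (2) proves (9).

### E.2 The weights separate scores along every trajectory

Let $\ell\le\log_2(2/\delta)$ be the number of tolerances, and let $J=\min(K,1/\delta)$. Then $|\mathcal T(s)|\le J$, and $s_k=M_k(s)>0$ for $k\in\mathcal T(s)$. Define
$$D(s,s')=\max\Big\{0,\ \max_{k\in\mathcal T(s)}\{s_k-F_k(s')\},\ \max_{k\in\mathcal T(s)}(s'_k)^-\Big\}\in[0,1].$$

**Lemma 3.** *The weight $w_k=w_k(s,s')$ depends only on the first $k$ coordinates of $s$ and $s'$, and it vanishes if $s_k=s_k'=0$. Moreover $|w_k|\le4\ell$, $\sum_k|w_k|\le8\ell J$, and*
$$\sum_kw_k\{\gamma_k(s')-\gamma_k(s)\}\ge D(s,s')+D(s',s)-2\delta. \tag{20}$$

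*Proof.* Fix $h$, and consider $b^h(s,s')$. Both procedures use only the coordinates seen so far. Marks open only at times $k$ with $s_k>0$. A mark opened at $k$ closes at $j$ only if $\Lambda(k,j)<\Lambda(k,j-1)$, which forces
$$s'_j>\max(0,s'_k,\dots,s'_{j-1}). \tag{21}$$
Also $|b_k^h|\le2$ and $\sum_k|b^h_k|\le2J+2\le4J$. These facts give all the claims except (20).

Put $\Gamma_k=\gamma_k(s)-\gamma_k(s')$, and consider the contribution of each mark to $\sum_kb^h_k\Gamma_k$. For a mark opened at $k$ and closed at $j$, (21) gives $F_k(s')=F_j(s')$. Its contribution is therefore
$$\Gamma_k-\Gamma_j=F_k(s)-F_j(s)+(s'_k)^-+s_j^-\ge(s'_k)^- .$$
A mark that never closes contributes $\Gamma_k=\Lambda(k,K)+(s'_k)^-$.

It follows that every mark contributes a nonnegative amount. A mark of procedure (ii) contributes more than $h$. So does a mark of procedure (i) that never closes.

Suppose that $D(s,s')>h$. Then either procedure (ii) opens a mark, or some $k'\in\mathcal T(s)$ has $s_{k'}-F_{k'}(s')>h$. In the second case $\Lambda(k',k')>h$, so procedure (i) holds a mark $k\le k'$ after step $k'$. If this mark closed at some $j>k'$, then (21) would give $\Lambda(k,j)\ge s_{k'}-s'_j>h$, contradicting the closing rule. So it never closes. We have shown that
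$$\sum_kb^h_k\Gamma_k\ge h\,I\{D(s,s')>h\}.$$
The sum of the right side over the tolerances is at least $D(s,s')-\delta$. Adding the same inequality with $s$ and $s'$ exchanged proves (20). ∎

### E.3 From separation to regret

For a fixed score $S$, let $\mathcal D(S)=\mathbb E\{D(S,S^\circ)+D(S^\circ,S)\}$. We claim that
$$\operatorname{Reg}(S^\delta)\le2\delta+3\varepsilon+2\mathcal D(S). \tag{22}$$

For any $s$, we have $M_K(s)-\delta\le M_K(s^\delta)\le M_K(s)$. If $\mathcal T(s)$ is nonempty and $k^*$ is its last element, then $M_K(s^\delta)=s_{k^*}$. Also $|\gamma_k(\nu)-\gamma_k(S^\circ)|\le2\varepsilon$.

A patient treated under $g[S^\delta]$ has $\tau\in\mathcal T(S)$. With $k^*$ the last element of $\mathcal T(S)$,
$$\gamma_\tau(\nu)\ge F_{k^*}(S^\circ)-(S^\circ_\tau)^--2\varepsilon\ge F_\tau(S^\delta)-2D(S,S^\circ)-2\varepsilon .$$
By (11) and Lemma 2, in every market,
$$U_T(g[S^\delta])\ge T\,u_{S^\delta}(1)-2nT\{\mathbb ED(S,S^\circ)+\varepsilon\}.$$

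Next,
$$M\le M_K((S^\circ)^\delta)+\delta+\varepsilon\le M_K(S)+D(S^\circ,S)+\delta+\varepsilon\le M_K(S^\delta)+D(S^\circ,S)+2\delta+\varepsilon .$$
Using the same static matching for both sets of peaks gives
$$u_{S^\delta}(1)\ge u(1)-n\{\mathbb ED(S^\circ,S)+2\delta+\varepsilon\}.$$
Combining the two bounds proves (22).

### E.4 Sampling error

Let $Q(S,S')$ be the right side of (9) with $w=w(S,S')$. Put $\mathrm{Err}=\max_{S,S'\in\mathcal S}|\hat Q-Q|$ and $\chi=Kd/N\le1$. We show that
$$\mathbb E\,\mathrm{Err}\le C\ell\big(\sqrt{J\chi}+\chi+J\varepsilon\big), \tag{23}$$
where $C$ denotes a constant that depends only on $\eta$ and may change between lines.

First use the true probabilities. By Lemma 3, the functions in (19) satisfy
$$\max_{k\le K}|q_k|\le4\ell,\qquad\sum_{k\le K}q_k^2\le32\ell^2J,\qquad|q_\infty|+\sum_{k\le K}|q_k|\le24\ell J .$$
The variables $q_{>0}$ are independent across patients and have mean $Q(S,S')$. By Hoeffding's maximal inequality over at most $4^d$ pairs, their averages contribute at most $C\ell J\sqrt{d/N}\le C\ell\sqrt{J\chi}$.

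For the remaining term in (18), positivity gives $\pi_k/e_k^2\le K/\eta^2$. It also gives $\sum_k\pi_k\le\log(1/\eta)$, where the sum is over the intervals at risk. Hence, with probability 1,
$$|z_{i,k}|\le b:=C\ell K,\qquad\sum_{i,k}\pi_{i,k}z_{i,k}^2\le v:=CN\ell^2JK .$$

Split $z_{i,k}$ into its positive and negative parts. Let $X$ be the sum over $i$ of the right side of (18), with either part in place of $z_{i,k}$. For negatively associated variables, the mean of a product of nonnegative functions, all monotone in the same direction, is at most the product of their means [17].

Apply this within each calendar interval, conditionally on the potential data and the history. Use $e^y\le1+y+y^2$ for $|y|\le1$, and iterate over intervals. The result is
$$\mathbb E\exp\Big(\lambda X-\lambda^2\sum_{i,k}\pi_{i,k}z_{i,k}^2\Big)\le1,\qquad|\lambda|\le1/b,$$
and so $\mathbb Ee^{\lambda X}\le e^{\lambda^2v}$. The expected maximum of $|X|$ over all pairs of scores is therefore at most
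$$\inf_{0<\lambda\le1/b}\Big\{\frac{\log(2\cdot4^d)}\lambda+\lambda v\Big\}\le C(\sqrt{vd}+bd).$$
Dividing by $N$ proves (23) for known probabilities.

Estimated probabilities change $\hat Q$ by at most $\varepsilon N^{-1}\sum_i|q_{A_i}|/e_{A_i}$. The argument just given also applies to the functions $|q_k|$. It bounds the expected maximum of this change by $C\varepsilon\ell(J+\sqrt{J\chi}+\chi)$, which proves (23).

### E.5 Proof of Theorem 3(a)

Lemma 3 and $|\gamma_k(\nu)-\gamma_k(S^\circ)|\le2\varepsilon$ give, for all $S,S'\in\mathcal S$,
$$Q(S^\circ,S')\le16\ell J\varepsilon,\qquad Q(S,S^\circ)\ge\mathcal D(S)-2\delta-16\ell J\varepsilon .$$
By the definition of $\hat S$, we have $\hat Q(\hat S,S^\circ)\le\max_{S'}\hat Q(S^\circ,S')$. Therefore
$$\mathcal D(\hat S)\le2\delta+32\ell J\varepsilon+2\,\mathrm{Err}.$$
Since $\delta=\min\{\chi^{1/3},(K\chi)^{1/2}\}$ and $J=\min(K,1/\delta)$, both $\sqrt{J\chi}$ and $\chi$ are at most $\delta$. The result follows from (22) and (23). ∎

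## Appendix F: The lower bound on regret

*Proof of Theorem 3(b).* We use Assouad's method, with perturbations that alternate in time and nearly cancel among treated patients. Let $\chi=Kd/N$, and set
$$H=\min\{K-1,\lfloor\chi^{-1/3}\rfloor\},\qquad\beta=\sqrt{\chi H}/16 .$$
Then $H\ge1$, $\beta H\le1/16$ and $\beta\ge\varrho/(16\sqrt2)$.

### F.1 The model

Let $V=(V',V'')$ be uniform on $\{1,\dots,d\}\times\{1,\dots,W\}$, where $W\ge8(N+1)^2/\beta$ is an integer. The only other covariates are $R_k=I\{k\le\zeta(V)\}$, for an unknown function $\zeta$ with values in $\{1,\dots,H+1\}$. For $\theta\in\{-1,1\}^d$, define
$$\nu^\theta_k=R_k\Big\{\frac14+\frac{k}{4(H+1)}+\theta_{V'}\,\beta(-1)^kI(k\le H)\Big\},\qquad k\le H+1,$$
and $\nu_k^\theta=0$ for larger $k$. These $2^d$ scores form $\mathcal S$. As functions of the covariates, they do not depend on $\zeta$.

Because $2\beta\le1/\{4(H+1)\}$, each score is nondecreasing while the patient is eligible. Its peak is $M=\nu^\theta_{\zeta(V)}\in[1/4,1/2]$. Let $Y^\infty=0$. For all eligible $k$, let $Y^k$ be one Bernoulli variable with conditional mean $M$ given $V$. Then $\Delta_k=R_kM=\gamma_k(\nu^\theta)$, so $\nu^\theta$ is an index.

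For the design, draw a time independently for each patient. It equals each $k\le K$ with probability $\eta/K$, and is $\infty$ otherwise. Treat at that time if the patient is eligible. This design satisfies (7).

### F.2 Regret controls the error in the peak

For any score $S$, both $M_K(S)$ and $M$ are functions of $V$. Apply (17) with $c(V)=\{M_K(S)+M\}/2$. This gives
$$\operatorname{Reg}(S)\ge\tfrac12\,\mathbb E|M_K(S)-M| . \tag{24}$$

### F.3 The peak cannot be learned accurately

Give $\theta$ the uniform prior. Independently, let the values $\zeta(v)$ be independent, with probability $1/(2H)$ on each of $1,\dots,H$ and probability $1/2$ on $H+1$. Add an independent test patient to the $N$ study patients.

Except with probability at most $(N+1)^2/W\le\beta/8$, these patients have distinct values of $V$. Outside that exceptional event, their joint law can be coupled exactly with a model in which each patient has an independent exit time $\zeta_i$. We first work in this model.

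Changing the sign of $\theta_j$ affects the data only through the outcomes of patients with $V'=j$ who are treated at some $k\le H$. All that is observed about the exit time of such a patient is $\zeta_i\ge k$. The conditional mean of the outcome lies in $[1/4,1/2]$, and it changes by
$$\frac{2\beta}{P(\zeta_i\ge k)}\cdot\frac1{2H}\Big|\sum_{l=k}^H(-1)^l\Big|\le\frac{2\beta}H .$$
For Bernoulli means $p,p'\in[1/4,1/2]$, the Kullback–Leibler divergence is at most $\frac{16}3(p-p')^2$. The divergence between the two laws of the study data is therefore at most
$$N\cdot\frac1d\cdot\frac{H}{2K}\cdot\frac{16}3\Big(\frac{2\beta}H\Big)^2=\frac{32\beta^2}{3\chi H}=\frac1{24}.$$
By Pinsker's inequality, their total variation distance is less than $1/2$.

Condition on the test patient's attributes and exit time, with $V'=j$ and exit time at most $H$. The two signs of $\theta_j$ give peaks that differ by $2\beta$. The average of $\mathbb E|M_K(\tilde S)-M|$ over the two signs is thus at least $\beta/2$. The test patient exits by $H$ with probability $1/2$, so the overall average error is at least $\beta/4$.

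The error is bounded by 1, so returning to the original prior loses at most $\beta/8$. By (24), some fixed pair $(\theta,\zeta)$ has
$$\mathbb E\operatorname{Reg}(\tilde S)\ge\frac\beta{16}\ge\frac{\varrho}{256\sqrt2}\ge\frac\varrho{400}.\qquad∎$$
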